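\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\N}{\mathbb{N}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\Iso}{\mathrm{Iso}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[A short proof of completeness for C*-algebras]{A short proof that
isomorphism of separable C*-algebras is a complete orbit equivalence
relation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of Sabok's theorem that isomorphism of separable
C*-algebras, and even of simple separable AI algebras, is a complete orbit
equivalence relation. For an arbitrary continuous action of a Polish group,
one explicit formula assigns to each point a compact metric space whose
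homeomorphism type is a complete invariant of the orbit. The verification
rests on the theorems of Baire and Schr\"oder--Bernstein. It uses no
universal group, no previously known complete relation and no
infinite-dimensional topology, and it also proves Zielinski's theorem on
homeomorphism of compact metric spaces.
\end{abstract}

\maketitle

\section{Introduction}

To call a classification problem complete in a class is to say that it is as
hard as any problem in that class. For equivalence relations $E$ and $F$ on
standard Borel spaces, hardness is compared as follows: $E$ is \textit{Borel
reducible} to $F$ if some Borel map $f$ satisfies
$x\mathrel{E}y\Leftrightarrow f(x)\mathrel{F}f(y)$. As in \cite{sabok}, an
\textit{orbit equivalence relation} is one that is bi-reducible with the
relation of lying in the same orbit of some Borel action of a Polish group.
It is \textit{complete} if all orbit equivalence relations are Borel
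reducible to it.

The study of separable C*-algebras in these terms was motivated by Elliott's
classification program. Farah, Toms and T\"ornquist \cite{ftt} reduced affine
homeomorphism of metrizable Choquet simplices to isomorphism of simple AI
(approximately interval) algebras. Elliott, Farah, Paulsen, Rosendal, Toms
and T\"ornquist \cite{efprtt} reduced isomorphism of all separable
C*-algebras to a Polish group action. Sabok \cite{sabok} then determined the
exact complexity, and our purpose is to give a simpler proof of his result.

\begin{theorem}[Sabok]\label{algebras}
Isomorphism is a complete orbit equivalence relation on each of the following
classes: separable C*-algebras, separable nuclear C*-algebras, and simple
separable AI algebras.
\end{theorem}

In view of \cite{ftt} and \cite{efprtt}, what has to be proved is the next
statement, to which the body of \cite{sabok} is devoted.

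\begin{theorem}[Sabok]\label{simplices}
Affine homeomorphism of metrizable Choquet simplices is a complete orbit
equivalence relation.
\end{theorem}

A compact space can be read off from its simplex of probability measures.
Hence both theorems follow from a third, which Zielinski \cite{zielinski}
originally deduced from Theorem \ref{simplices}. We prove it directly.

\begin{theorem}[Zielinski]\label{compacta}
The relation induced by any Borel action of a Polish group on a standard
Borel space is Borel reducible to homeomorphism of compact metric spaces.
\end{theorem}

Sabok's proof starts from the completeness of isometry of Polish metric
spaces \cite{clemens,gao.kechris} and builds a simplex that remembers a
metric. The simplest earlier proof known to us is that of Rosendal and
Zielinski \cite[Section 4]{rz}, which has three stages. First, it quotes the
completeness of the translation action of $\Iso(\U)$, the isometry group of
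the Urysohn space, on its closed subsets. Second, it turns such a subset into
a compact structure, consisting of a compactification of the group, the
closure of the subset, and two closed binary relations that record the group
law. As written, this stage uses that $\Iso(\U)$ is topologically 2-generated
and that the isometry group of the Urysohn sphere is Roelcke precompact.
Third, it removes the relations by the chain of three reductions in
\cite{zielinski}, which uses the homeomorphism extension theorem for Z-sets
in the Hilbert cube.

The new point of this paper is that \textit{the group law need not be
recorded at all}. Let $G$ be a Polish group acting continuously on a Polish
space $X$. Every single value of the map $g\mapsto g^{-1}x$ determines the
orbit of $x$. On a comeager set, this map is described by a sequence of
closed subsets of a compactification of $G$. So \textit{any} homeomorphism
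that matches the sequences of $x$ and $y$, whether or not it is a
translation, forces $x$ and $y$ into one orbit (Proposition \ref{baire}).
This works for every action, so the first stage above disappears. It involves
only subsets, so there are no binary relations to introduce or to remove.
What is left is to mark the subsets by small continua, and this takes one
step.

The other ingredients are not new. Coding a point of a $G$-space by a
sequence of closed subsets of $G$ comes from the universal actions of Becker
and Kechris \cite[Section 2.6]{becker.kechris}. Taking closures in a
compactification to which translations extend, and exploiting that the group
is comeager there, are ideas of \cite{rz}. Zielinski marks one closed set by
isolated points in \cite[Proposition 1]{zielinski}, and in the remark after
it he suggests marking a sequence of sets by shrinking stars of different
valences. We carry out a version of that suggestion. Our matching of the
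stars follows Halmos's proof \cite{halmos} of von Neumann's theorem on
rearranging sequences with the same cluster points.

The plan of the paper is the following. Section \ref{sec:simplices} states
the two results on C*-algebras that we quote, which are the ones quoted in
\cite{sabok}, and recalls the passage from compact spaces to simplices.
Section \ref{sec:orbits} contains the category argument. Section
\ref{sec:coding} defines the reduction and finishes the proofs of the three
theorems. Section \ref{sec:remarks} has two remarks.

\section{Choquet simplices and C*-algebras}\label{sec:simplices}

We write $\N=\{1,2,\ldots\}$. For a compact metrizable space $M$, let $K(M)$
be the space of its nonempty compact subsets with the Vietoris topology. Its
Borel sets are generated by the sets $\{L:L\cap W\neq\emptyset\}$ with
$W\subseteq M$ open. Compact metric spaces are parametrized by
$K([0,1]^\N)$, which contains a copy of each $K(M)$. Metrizable Choquet
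simplices are parametrized by the Borel set of those members of $K([0,1]^\N)$
that are simplices \cite[Section 4]{ftt}. Separable C*-algebras are
parametrized by generating sequences of operators on $\ell_2$, with the Borel
structure of the weak operator topology \cite[Section 2]{ftt}. Subclasses
carry the relative Borel structure.

\begin{theorem}[{\cite[Corollary 5.2]{ftt}}]\label{ftt}
There is a Borel assignment of a simple separable unital AI algebra $A_S$ to
each metrizable Choquet simplex $S$ such that $A_S\cong A_T$ if and only if
$S$ and $T$ are affinely homeomorphic.
\end{theorem}

\begin{theorem}[\cite{efprtt}]\label{upper}
Isomorphism of separable C*-algebras is Borel reducible to the relation
induced by a Borel action of a Polish group on a standard Borel space.
\end{theorem}

The next lemma is well known (see \cite[Section 4]{ftt}).

\begin{lemma}\label{bauer}
For every compact metrizable $M$, homeomorphism on $K(M)$ is Borel reducible
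to affine homeomorphism of metrizable Choquet simplices.
\end{lemma}

\begin{proof}
For $L\in K(M)$, the space $P(L)$ of Borel probability measures on $L$ is a
Choquet simplex. Its extreme points are the point masses, which form a
homeomorphic copy of $L$ \cite[Section II.4]{alfsen}. So $P(L)$ and $P(L')$
are affinely homeomorphic exactly when $L$ and $L'$ are homeomorphic.

Fix a dense sequence $(f_k)$ in $C(M,[0,1])$. The map
$\mu\mapsto(\int f_k\,d\mu)_k$ is an affine homeomorphism of $P(L)$ onto the
closed convex hull of $\{(f_k(z))_k:z\in L\}$ in $[0,1]^\N$. This hull
depends continuously on $L$, because taking closed convex hulls does not
increase Hausdorff distances for the metric $\sum_k2^{-k}|s_k-t_k|$.
\end{proof}

\section{Orbits and closed subsets of a compactification}\label{sec:orbits}

Fix a Borel action of a Polish group $G$ on a standard Borel space $X$. By
\cite[Theorem 5.2.1]{becker.kechris}, the Borel structure of $X$ comes from a
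Polish topology in which the action is continuous. Fix such a topology, an
open base $(U_n:n\in\N)$ for it with $U_1=X$, and a countable dense set
$D\subseteq G$. We start with a standard fact.

\begin{lemma}\label{compactification}
The group $G$ is a dense $G_\delta$ subspace of a compact metrizable space
$Z$ such that every left translation of $G$ extends to a homeomorphism of
$Z$.
\end{lemma}

\begin{proof}
Let $d\leq1$ be a compatible left-invariant metric on $G$
\cite[Theorem 9.1]{kechris}. The map $g\mapsto d(g,\cdot)$ from $G$ to
$[0,1]^G$ is continuous and injective. It is an embedding, since the
$\varepsilon$-ball around $g$ is the preimage of the open set
$\{f:f(g)<\varepsilon\}$. Let $Z$ be the closure of its image. The members of
the compact space $Z$ are 1-Lipschitz, so restriction to $D$ embeds $Z$ in
$[0,1]^D$, and $Z$ is metrizable. Being Polish, $G$ is $G_\delta$ in $Z$
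\cite[Theorem 3.11]{kechris}. For $h\in G$, the homeomorphism
$f\mapsto f(h^{-1}\,\cdot\,)$ of $[0,1]^G$ sends $d(g,\cdot)$ to
$d(hg,\cdot)$, and therefore maps $Z$ onto itself.
\end{proof}

Fix such a $Z$. For $x\in X$ and $n\in\N$ put
$$A_n(x)=\{g\in G:g^{-1}x\in U_n\},\qquad F_n(x)=\cl_Z(A_n(x)).$$
Each $A_n(x)$ is open in $G$, possibly empty, and $F_1(x)=Z$.

\begin{proposition}\label{baire}
Points $x,y\in X$ lie in the same orbit if and only if there is a
homeomorphism $\varphi$ of $Z$ with $\varphi(F_n(x))=F_n(y)$ for all $n$.
\end{proposition}

\begin{proof}
If $y=hx$, then $A_n(y)=hA_n(x)$ for all $n$, and the extension of the left
translation by $h$ is as required.

Conversely, let $\varphi$ be given. The set $(G\cap F_n(x))\setminus A_n(x)$
is the boundary in $G$ of an open set. It is therefore nowhere dense in $G$,
and so in $Z$. Hence
$$R_x=G\setminus\bigcup_n\bigl(F_n(x)\setminus A_n(x)\bigr)$$
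is comeager in $Z$, and so is the analogous set $R_y$. By the Baire category
theorem there is $g\in R_x$ such that $h=\varphi(g)$ belongs to $R_y$. For
every $n$ we have
$$g^{-1}x\in U_n\iff g\in F_n(x)\iff h\in F_n(y)\iff h^{-1}y\in U_n.$$
Thus $g^{-1}x=h^{-1}y$.
\end{proof}

\section{Coding an orbit into the topology of a compact
space}\label{sec:coding}

A \textit{star of type $n$} is a union of $n+2$ segments in the plane that
share an endpoint and are otherwise disjoint. It is compact and connected,
and exactly $n+2$ of its points have connected complement in it. So two stars
are homeomorphic if and only if they have the same type.

Let $((g_j,n_j):j\in\N)$ list $D\times\N$, with each pair occurring
infinitely often. Choose a star $C_j$ of type $n_j$ inside the square
$[\frac1{2j+1},\frac1{2j}]^2$. These squares are pairwise disjoint and
converge to the origin. We work in $M=Z\times[0,1]^2$, identify $Z$ with
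$Z\times\{(0,0)\}$, and write $B_j=\{g_j\}\times C_j$. None of these choices
depends on a point of $X$.

\begin{definition}
For $x\in X$ let $J(x)=\{j\in\N:g_j^{-1}x\in U_{n_j}\}$ and
$$L(x)=Z\cup\bigcup_{j\in J(x)}B_j.$$
\end{definition}

By the placement of the squares, $L(x)$ is compact and each $B_j$ with
$j\in J(x)$ is clopen in it. The map $L:X\to K(M)$ is Borel. Indeed, for open
$W\subseteq M$, the set $\{x:L(x)\cap W\neq\emptyset\}$ is all of $X$ if $W$
meets $Z$, and otherwise it is the union of the open sets $g_jU_{n_j}$ over
those $j$ for which $B_j$ meets $W$.

Write $J_n(x)=\{j\in J(x):n_j=n\}$. As $j$ runs over $J_n(x)$, the point
$g_j$ runs over $D\cap A_n(x)$ and takes each value infinitely often. Since
$A_n(x)$ is open in $G$, the set $D\cap A_n(x)$ is dense in $F_n(x)$. Thus,
for $z\in Z$,
\begin{equation}\label{cluster}
\begin{split}
z\in F_n(x)\iff{}&\text{every neighborhood of $z$ contains $g_j$}\\
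&\text{for infinitely many $j\in J_n(x)$}.
\end{split}
\end{equation}
As the stars $C_j$ converge to the origin, this can also be written as
\begin{equation}\label{trace}
F_n(x)=Z\cap\cl_M\Bigl(\bigcup_{j\in J_n(x)}B_j\Bigr).
\end{equation}

\begin{proposition}\label{extension}
If $x$ and $y$ lie in the same orbit, then $L(x)$ and $L(y)$ are
homeomorphic.
\end{proposition}

\begin{proof}
Take $\varphi$ as in Proposition \ref{baire} and a compatible metric $\rho$
on $Z$. Call $(j,i)\in J(x)\times J(y)$ a \textit{good pair} if
$$n_j=n_i\quad\text{and}\quad\rho(\varphi(g_j),g_i)<\max(1/j,1/i).$$
If $j\in J_n(x)$, then $\varphi(g_j)\in F_n(y)$. Applying (\ref{cluster}) to
the $1/j$-ball around $\varphi(g_j)$, we see that $(j,i)$ is good for
infinitely many $i$. If $i\in J_n(y)$, then $\varphi^{-1}(g_i)\in F_n(x)$.
Applying (\ref{cluster}) to the $\varphi$-preimage of the $1/i$-ball around
$g_i$, we see that $(j,i)$ is good for infinitely many $j$.

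We can therefore choose, by recursion, injections $\alpha:J(x)\to J(y)$ and
$\beta:J(y)\to J(x)$ such that all pairs $(j,\alpha(j))$ and $(\beta(i),i)$
are good. Let $\sigma:J(x)\to J(y)$ be the Schr\"oder--Bernstein bijection,
equal to $\alpha$ on
$\bigcup_{k\geq0}(\beta\alpha)^k\bigl(J(x)\setminus\beta(J(y))\bigr)$ and to
$\beta^{-1}$ elsewhere. Every pair $(j,\sigma(j))$ is good.

Extend $\varphi$ to a bijection $\psi:L(x)\to L(y)$ by mapping each $B_j$
homeomorphically onto $B_{\sigma(j)}$. It is continuous at the points of the
open sets $B_j$, and its restriction to $Z$ is continuous. It remains to
consider points $p_k\in B_{j_k}$ converging to some $z\in Z$. In that case
$j_k\to\infty$ and $g_{j_k}\to z$. Since $\sigma$ is injective,
$\sigma(j_k)\to\infty$. So the second coordinate of $\psi(p_k)$ tends to the
origin. Its first coordinate $g_{\sigma(j_k)}$ tends to $\varphi(z)$, because
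$\varphi(g_{j_k})\to\varphi(z)$ and the pairs $(j_k,\sigma(j_k))$ are good.
Thus $\psi$ is a continuous bijection of compact metric spaces, hence a
homeomorphism.
\end{proof}

\begin{proposition}\label{recovery}
If $L(x)$ and $L(y)$ are homeomorphic, then $x$ and $y$ lie in the same
orbit.
\end{proposition}

\begin{proof}
The sets $B_j$ with $j\in J(x)$ are connected and clopen in $L(x)$. Their
union is dense, by (\ref{trace}) with $n=1$. So every nonempty connected
clopen subset of $L(x)$ meets one of them, and then equals it. The same holds
in $L(y)$. Hence a homeomorphism $\psi:L(x)\to L(y)$ carries the family
$\{B_j:j\in J(x)\}$ onto $\{B_i:i\in J(y)\}$, and it must preserve the types
of the stars. It follows that $\psi(Z)=Z$ and, by (\ref{trace}), that
$\psi(F_n(x))=F_n(y)$ for all $n$. Now apply Proposition \ref{baire}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{algebras}, \ref{simplices} and
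\ref{compacta}]
By Propositions \ref{extension} and \ref{recovery}, the Borel map
$x\mapsto L(x)$ is a reduction. The action was arbitrary, so Theorem
\ref{compacta} is proved.

By Lemma \ref{bauer}, every orbit equivalence relation is then Borel
reducible to affine homeomorphism of simplices. By Theorem \ref{ftt}, it is
Borel reducible to isomorphism of simple separable AI algebras. These
algebras are nuclear, so the same is true for the two larger classes in
Theorem \ref{algebras}. In the other direction, Theorems \ref{ftt} and
\ref{upper} reduce all four of these relations to one relation $E$ induced by
a Polish group action. We have just seen that $E$ reduces to each of them. So
all four are bi-reducible with $E$ and are complete orbit equivalence
relations.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

Theorem \ref{ftt} depends on Elliott's classification of simple AI algebras,
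but in Theorem \ref{algebras} it is needed only for the third class. As noted
in \cite{zielinski,rz}, for the first two classes one can use Gelfand duality
instead, and the reduction becomes $x\mapsto C(L(x))$. To see that it is
Borel, take Borel maps $s_i:K(M)\to M$ such that $\{s_i(L):i\in\N\}$ is a
dense subset of $L$ \cite[Theorem 12.13]{kechris}. With $(f_k)$ as in Lemma
\ref{bauer}, the diagonal operators with entries $(f_k(s_i(L)))_i$ depend on
$L$ in a Borel way and generate a copy of $C(L)$.

The construction also keeps track of dimension. The space $L(x)$ is the union
of $Z$ and countably many stars, so $\dim L(x)=\max(1,\dim Z)$ by the
countable closed sum theorem. Thus, if $m\geq1$ and $G$ has a
compactification as in Lemma \ref{compactification} of dimension at most $m$,
then all Borel actions of $G$ are classified by compact metric spaces of
dimension at most $m$. Since $L(x)$ contains a copy of $G$, the method gives
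no such bound for infinite-dimensional groups.

\end{document}
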